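\documentclass[onecolumn]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{obs}{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\vbl}{\mathrm{vbl}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}

\begin{document}
\title{\Large\bf Acyclic Edge Coloring of Locally Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring is \emph{acyclic} if it is proper and every cycle receives at
least three colors. The least number of colors in such a coloring of $G$ is
written $a'(G)$. Fiam\v{c}\'{\i}k, and later Alon, Sudakov and Zaks,
conjectured that $a'(G)\le\Delta+2$ for every graph of maximum degree $\Delta$.
We prove the conjecture, with the optimal bound $\Delta+1$, for graphs of large
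maximum degree that have no small dense subgraph. Precisely, for every $\eps>0$
there is an $r$ such that $a'(G)\le\Delta+1$ whenever $\Delta\ge r$ and every
ball of radius $r$ induces a $\Delta^{1-\eps}$-degenerate graph. We also obtain
an absolute constant $g_0$ such that $a'(G)\le\Delta+1$ for every graph of girth
at least $g_0$, whatever its maximum degree.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. A proper edge
coloring is \emph{acyclic} when no cycle is bichromatic, and the \emph{acyclic
chromatic index} $a'(G)$ is the smallest number of colors that allows such a
coloring of $G$. We write $\Delta$ for the maximum degree of $G$. A graph is
\emph{$k$-degenerate} if each of its subgraphs has a vertex of degree at most $k$.

The central problem on this parameter is the conjecture of Fiam\v{c}\'{\i}k
\cite{Fiam} and of Alon, Sudakov and Zaks \cite{ASZ} that $a'(G)\le\Delta+2$.
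The first bound linear in $\Delta$ is due to Alon, McDiarmid and Reed \cite{AMR}.
Esperet and Parreau \cite{EP} reached $4\Delta-4$, and Kirousis, Livieratos and
Singh \cite{KLS} have recently lowered the coefficient to $3.142$.

More is known for graphs without short cycles. Alon, Sudakov and Zaks \cite{ASZ}
proved the conjecture for girth at least $c\Delta\log\Delta$, and Ne\v{s}et\v{r}il
and Wormald \cite{NW} obtained $\Delta+1$ for random regular graphs of fixed
degree. For girth independent of $\Delta$, the known bounds are approximate.
Bernshteyn \cite{Bern} proved $(2+\eps)\Delta$, and Cai, Perarnau, Reed and Watts
\cite{CPRW} proved $(1+\eps)\Delta$, both for large $\Delta$ and girth at least
$g(\eps)$. The latter authors remark that a new approach is probably needed to
make the girth independent of $\eps$.

A second line of work concerns degenerate graphs. Basavaraju and Chandran
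\cite{BC} showed that $a'(G)\le\Delta+1$ for $2$-degenerate graphs. Anto,
Basavaraju, Hegde and Kulamarva \cite{ABHK} proved the bounds $\Delta+5$ for
$3$-degenerate graphs and $\lceil (k+1)\Delta/2\rceil+1$ for $k$-degenerate
graphs with $k\ge4$. Cranston \cite{Cran} showed that $\Delta$ colors suffice for
planar graphs of large maximum degree.

\head{Our Result} We show that the bound of \cite{BC} holds under a much weaker
hypothesis, which covers both lines of work. The degeneracy may be almost as large
as $\Delta$, and it needs to be bounded only locally.

\begin{thm}\label{main}
For every $\eps>0$ there is an integer $r$ with the following property. Let $G$
have maximum degree $\Delta\ge r$, and suppose that every ball of radius $r$ in
$G$ induces a $\Delta^{1-\eps}$-degenerate graph. Then $a'(G)\le\Delta+1$.
Moreover, one of the color classes can be taken to be an induced matching.
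\end{thm}

\begin{thm}\label{girth}
There is an absolute constant $g_0$ such that every graph $G$ of girth at least
$g_0$ satisfies $a'(G)\le\Delta(G)+1$.
\end{thm}

Both bounds are tight, since a $\Delta$-regular graph with $\Delta\ge2$ needs
$\Delta+1$ colors. Theorem~\ref{main} applies to every $\Delta^{1-\eps}$-degenerate
graph with $\Delta$ large. By the expander mixing lemma it also applies to every
$\Delta$-regular graph on at least $\Delta^{r+2}$ vertices with $\Delta\ge r$ and
second eigenvalue at most $\Delta^{1-\eps}-1$. It shows that a counterexample to
the conjecture with $\Delta\ge r$ must contain a subgraph with at most
$\Delta^{r+1}$ vertices and minimum degree greater than $\Delta^{1-\eps}$.

The proof has two stages. In the first we split $G$ repeatedly into subgraphs
whose degree bounds add up to exactly $\Delta$, until these bounds are constant
and the union of any two subgraphs is almost a tree up to distance of order
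$\log\Delta$. Exactness is possible because each random splitting approximates
all cuts. This rests on a bound for the number of minimal cuts through an edge
that does not depend on the order of the graph (Lemma~\ref{bonds}). In the second
stage we color the small subgraphs by random alternation along paths.

Several ingredients have a history. Breaking long cycles with one extra color is
from \cite{ASZ}, and halving along trails is classical \cite{Gabow}. Repeated
random splitting with exact correction of degrees appears in the work of Jain and
Pham \cite{JP} and Keevash \cite{Keev}. Counting cuts in order to sample them is
Karger's idea \cite{Karger}, and the Local Lemma is applied to cuts in
\cite{BL,BST}. Lemma~\ref{bonds} is in the spirit of subspace enumeration
\cite{ABS}. Lemma~\ref{lll} is a variant of a criterion of Harris and Srinivasan
\cite{HS}, proved by an induction like that of \cite{Ros}. We also use the
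symmetric polynomial method of \cite{SSS} and rooted subgraph counts as in
\cite{KV}.

\head{Remark} We do not prove the conjecture for graphs with small dense
subgraphs. There the bound $\Delta+1$ is false: a $\Delta$-regular graph on $2n$
vertices with $\Delta>n$ needs $\Delta+2$ colors \cite{BCK}. Our constants $r$ and
$g_0$ are very large, and we have not tried to reduce them.

\section{Preliminaries}

Throughout, $G$ has vertex set $V$ and maximum degree $\Delta$, and $N\ge\Delta$
is a sufficiently large integer. We put
\[ L=\lceil\log_2N\rceil,\qquad \Lambda=N^{100},\qquad \gamma=10^7L. \]
For a subgraph $F$, $|F|$ is its number of edges. For a vertex set $S$, $e(S)$ is
the number of edges that it spans in the graph under discussion. We use two
standard estimates. First, $\sum_{i\le m}\binom ni\le(en/m)^m$ for real
$0<m\le n$. Second, in a graph of maximum degree $D$ a vertex lies in at most
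$(eD)^{m-1}$ connected sets of $m$ vertices.

\head{Constraints} Fix finitely many independent random variables and a number
$0<\eta\le1$. A \emph{term} is a non-negative random variable $Y$ together with a
non-empty set $\vbl(Y)$ of variables that determine it. Its \emph{load} is
$(1+\eta)^{|\vbl(Y)|}\Ex Y$. A \emph{constraint} is a finite family of terms, and
it is \emph{met} if their sum is less than $1$. To \emph{forbid} an event is to
impose the constraint whose only term is the indicator of the event. Given
finitely many constraints, the \emph{load on a variable} is the total load of the
terms that use it, summed over all constraints.

\begin{lem}\label{lll}
If the terms of each constraint have total load at most $1/2$, and the load on
each variable is at most $\eta/2$, then some outcome meets all the constraints.
\end{lem}
\begin{proof}
For a set $W$ of variables, let $S_j^W$ be the sum of the terms $Y$ of constraint
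$j$ with $\vbl(Y)\subseteq W$. For a set $\mathcal J$ of constraints put
$Z(W,\mathcal J)=\Ex\prod_{j\in\mathcal J}\max\{0,1-S_j^W\}$. We prove by induction
on $|W|$ that for all $\mathcal J$, $x\in W$ and $j\in\mathcal J$,
\[ Z(W-x,\mathcal J)\le(1+\eta)Z(W,\mathcal J),\qquad
   Z(W,\mathcal J-j)\le2Z(W,\mathcal J). \]
Since $Z(\emptyset,\mathcal J)=1$, this makes every $Z$ positive and proves the lemma.

Each factor decreases as $W$ grows, and $Y$ is independent of the variables
outside $\vbl(Y)$. Changing one factor at a time therefore gives
\[ Z(W-x,\mathcal J)-Z(W,\mathcal J)\le\sum_{j\in\mathcal J}\
 \sum_{Y\in j:\ x\in\vbl(Y)\subseteq W}\Ex Y\cdot Z(W\setminus\vbl(Y),\mathcal J-j). \]
By induction the last factor is at most $2(1+\eta)^{|\vbl(Y)|-1}Z(W-x,\mathcal J)$.
So the right side is at most $\frac{\eta}{1+\eta}Z(W-x,\mathcal J)$, which gives the
first inequality. Using it, we get
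\[ Z(W,\mathcal J-j)-Z(W,\mathcal J)\le\sum_{Y\in j:\ \vbl(Y)\subseteq W}
 \Ex Y\cdot Z(W\setminus\vbl(Y),\mathcal J-j)\le\tfrac12Z(W,\mathcal J-j), \]
which gives the second.
\end{proof}

\head{Scattered Sets} The distance between two edges is the least distance in $G$
between their ends. A set of edges is \emph{$a$-scattered} if any two of them are
at distance greater than $a$. Thus a $1$-scattered set is an induced matching.

\begin{lem}\label{cut}
Let $1\le a\le46$ and let $M$ be $(2a+2)$-scattered. Consider a family of paths of
length $\Lambda$ in $G$ such that no edge lies in more than $N\Lambda$ of them.
Then some $a$-scattered set $M'\supseteq M$ contains an edge of each path.
\end{lem}
\begin{proof}
Call an edge \emph{free} if it is at distance greater than $a$ from $M$. Two
adjacent edges that are not free are within distance $a$ of the same edge of $M$,
and fewer than $N^{48}$ edges are within distance $a$ of a given edge. Hence we can
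select $N^{50}$ free edges on each path. Mark each free edge independently with
probability $p=N^{-49}$, and take $\eta=p/2$. Forbid two marked edges within
distance $a$, and forbid a path with none of its selected edges marked. The load on
a variable is at most $2N^{48}p^2+N^{101}e^{-N/2}\le\eta/2$. Apply Lemma~\ref{lll}
and add the marked edges to $M$.
\end{proof}

\head{Completion} A \emph{$d$-graph} is a graph $H$ of maximum degree at most $d$,
considered together with the number $d$, which we call its \emph{degree}. Its
\emph{completion} $\hat H$ is the multigraph obtained by adding a \emph{root} $z$ and
joining each vertex $v$ to $z$ by $d-\deg_H(v)$ edges. For $S\subseteq V(H)$, let
$\partial S$ be the set of edges of $\hat H$ with exactly one end in $S$. Thus
$|\partial S|=d|S|-2e(S)$. We write $P$ for the adjacency matrix of $H$ divided by $d$.

\begin{fact}\label{start}
If $M$ is a maximal $94$-scattered set, then $|S|\le N^{96}|\partial S|$ for every
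vertex set $S$ of the $\Delta$-graph $G-M$.
\end{fact}

Indeed, every vertex is within distance $95$ in $G-M$ of a vertex joined to $z$. So
every vertex of $S$ is within distance $95$ of the end in $S$ of an edge of $\partial S$.

\head{Factors} Let $R$ be a multigraph on $V\cup\{z\}$. An \emph{arc} is an edge with
a chosen direction. For $A,B\subseteq V$, let $E_R(A,B)$ be the set of arcs with tail
in $A$ and head \emph{not} in $B$. The arcs from $A$ to $B$ are the reverses of the
arcs from $B$ to $A$, so
\begin{equation}\label{div}
 \sum_{v\in A}\deg_R(v)-\sum_{v\in B}\deg_R(v)=|E_R(A,B)|-|E_R(B,A)|.
\end{equation}

We use the following theorem of Lov\'asz \cite{Lov}. Let $g\le f$ be non-negative
integer functions on the vertices of a multigraph $R$. Then $R$ has a subgraph with
all degrees between $g$ and $f$ if and only if
\[ f(A)-g(B)+\sum_{v\in B}\deg_{R-A}(v)\ge\omega(A,B) \]
for all disjoint vertex sets $A,B$. Here $\omega(A,B)$ counts the components $K$ of
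$R-A-B$ on which $g=f$ and for which $f(K)$ plus the number of edges between $K$ and
$B$ is odd.

\begin{lem}\label{factor}
Let $f$ be a non-negative integer function on $V$, and let $\lambda>0$. Suppose that
at least $\lambda$ edges of $R$ leave each non-empty subset of $V$, and that for all
disjoint $A,B\subseteq V$,
\[ f(A)-f(B)+|E_R(B,A)|\ge\big(|E_R(A,B)|+|E_R(B,A)|\big)/\lambda. \]
Then $R$ has a subgraph of degree $f(v)$ at every $v\in V$.
\end{lem}
\begin{proof}
Take $g=f$ on $V$, $g(z)=0$ and $f(z)$ very large. Lov\'asz's condition is trivial if
$z\in A$. If $z\notin A\cup B$, each counted component avoids $z$ and sends at least
$\lambda$ edges to $A\cup B$. Each such edge gives an arc of $E_R(A,B)$ or $E_R(B,A)$,
so the condition holds. If $z\in B$, the same count with $B-z$ accounts for the
components not adjacent to $z$, and the summand $\deg_{R-A}(z)$ accounts for the others.
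\end{proof}

Taking $R=\hat H$, $f=1$ and $\lambda=d$, and using (\ref{div}), we get the following.

\begin{fact}\label{match}
Let $H$ be a $d$-graph, $d\ge2$, with $|\partial S|\ge d$ for all $S\ne\emptyset$.
Then $H$ has a matching that covers all its vertices of degree $d$.
\end{fact}

\head{Bonds} A \emph{bond} is a set $\partial S$ such that $S\neq\emptyset$ and both
$H[S]$ and $\hat H-S$ are connected.

\begin{fact}\label{decomp}
If $\hat H$ is connected, then every set $\partial S$ is a disjoint union of bonds,
each of which separates the ends in $S$ of its edges from their other ends.
\end{fact}

To see this, take each component $K$ of $H[S]$ and each component $C$ of $\hat H-K$.
The edges between $K$ and $C$ form a bond.

\begin{lem}\label{bonds}
There is an absolute constant $c_0$ with the following property. Let $d\ge2$ and
$t\ge1$ be integers, and let $H$ be a $d$-graph such that
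\begin{equation}\label{hyp}
 |S|\le2^t|\partial S|/d\ \text{ for all } S,\qquad
 P^{2t}(v,v)\le5^{-4t}\ \text{ for all } v.
\end{equation}
Then $|\partial S|\ge d$ for all $S\ne\emptyset$, and each edge of $\hat H$ lies in at
most $d^{c_0b/d}$ bonds of size $b$.
\end{lem}
\begin{proof}
The matrix $P^{2t}$ is positive semidefinite, so all its entries are at most $5^{-4t}$.
For a non-empty set $T$, Jensen's inequality applied to the spectrum of $P$ gives
$(2e(T)/(d|T|))^{2t}\le\langle1_T,P^{2t}1_T\rangle/|T|\le5^{-4t}|T|$. Hence
\begin{equation}\label{small}
 2e(T)\le d|T|/5\quad\text{whenever } |T|\le25^t.
\end{equation}
The bound $|\partial S|\ge d$ is trivial for $|S|=1$. It follows from (\ref{small}) for
$2\le|S|\le25^t$, and from (\ref{hyp}) for larger $S$.

Fix a vertex $v_0$ and put $k=b/d\ge1$. It suffices to show that there are at most
$d^{O(k)}$ sets $S\ni v_0$ for which $\partial S$ is a bond of size $b$. Each such set has
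$|S|\le2^tk$.

\emph{A net.} Let $X\ni v_0$ be a maximal subset of $S$ whose distances in $H[S]$ exceed
$16t$. We claim that $|X|\le1+k/t$. Suppose that $|X|\ge2$. For $x\in X$, let $B_i$ be the
ball of radius $i$ about $x$ in $H[S]$. The balls $B_{8t}$ are disjoint, and $|B_i|>i$ for
$i\le8t$. At most $2^tk/25^t\le k/(2t)$ of these balls have more than $25^t$ vertices. For
each of the others there is an $i$ with $4t\le i<8t$ and $|B_{i+1}|\le\frac52|B_i|$,
because $(5/2)^4>25$. By (\ref{small}), the number of edges of $\partial S$ with an end in
$B_i$ is at least
\[ d|B_i|-2e(B_{i+1})\ge d|B_i|/2\ge2td. \]
So there are at most $k/(2t)$ such balls, and the claim follows. The set $X$ is connected
in the $(32t+1)$th power of $H$, whose degrees are at most $d^{32t+2}$. Hence there are
$d^{O(k)}$ possibilities for $X$.

\emph{A fingerprint.} Form $\Phi\subseteq S$ by keeping each vertex independently with
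probability $8^{-t}$. Then $\Ex|\Phi|\le4^{-t}k$ and
\[ \Ex\|P^t(8^t1_\Phi-1_S)\|^2\le8^t\sum_{v\in S}P^{2t}(v,v)\le(16/625)^tk. \]
By Markov's inequality we can fix $\Phi$ so that neither quantity exceeds three times its
bound. In particular $|\Phi|\le k/t$. The set $\Phi$ lies among the at most
$(1+k/t)d^{16t+1}$ vertices within distance $16t$ of $X$, and it is empty if $k<t$. So
there are $d^{O(k)}$ possibilities for $\Phi$ altogether.

\emph{Sets with the same fingerprint.} Fix one set $S'$ with fingerprint $\Phi$, and let
$S$ be another. Put $f=1_S-1_{S'}$, $f(z)=0$ and $T=S\triangle S'$. Then
$\|P^tf\|^2\le12(16/625)^tk$, and
\[ \langle f,(I-P)f\rangle=\frac1d\sum_{uv\in E(\hat H)}(f(u)-f(v))^2\le4k. \]
Every $x\in[-1,1]$ satisfies $1\le2(1-x)+(2x)^{2t}$. Applying this to the eigenvalues of
$P$ gives $|T|=\|f\|^2\le8k+4^t\|P^tf\|^2\le20k$.

Each component $C$ of $H[T]$ contains an end of an edge of $\partial S'$. Otherwise $C$ and
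all its neighbors in $\hat H$ lie on the same side of $\partial S'$. If they lie in $S'$,
then $C$ is a component of $\hat H-S$ that misses $z$. If they lie outside $S'$, then $C$ is
a component of $H[S]$ that misses $v_0$. Both are impossible.

We can therefore find $T$ by a search that starts from the ends of $\partial S'$ and tests
the neighbors of each vertex found to be in $T$. It makes at most $2b+20kd=22b$ tests, of
which at most $20k$ succeed. So there are at most $(3d)^{20k}$ possibilities for $T$, and
hence for $S$.
\end{proof}

\section{Proof of Theorem 1}

\noindent\textbf{Selection of the Constants:} We may assume that $\eps<1$. Put $N=\Delta$,
$\ell_0=\lceil9/\eps\rceil+2$ and $t=100L$. Choose $D_*$ large in terms of $\ell_0$ and
$c_0$, and then choose $r$ large in terms of $\eps$ and $D_*$. Since $\Delta\ge r$, we may
take $\Delta$ to be large too. Implicit constants now depend on $\eps$ but not on $r$. Fix a
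maximal $94$-scattered set $M$. Its edges will eventually receive the color $\Delta+1$.

\head{Levels} Let $D_0=\Delta$. As long as $D_j>D_*$, put $s_j=\lceil D_j^{1/20}\rceil$ and
$D_{j+1}=D_j/s_j$. The last term $D_J$ satisfies $D_*^{0.9}\le D_J\le D_*$. Since
$D_{j+1}\le D_j^{0.95}$ and $D_*$ is large,
\[ \pi_j=\prod_{i<j}(1+D_i^{-0.005})^3\le2\qquad(0\le j\le J). \]
\emph{Level $j$} will be a partition of the edges of $G-M$ into $\Delta/D_j$ spanning
subgraphs, called \emph{classes}. The $k$th class will be a $d$-graph with
$d=\lfloor kD_j\rfloor-\lfloor(k-1)D_j\rfloor$. So $|d-D_j|<1$, and the degrees of the
classes add up to $\Delta$. The $k$th class will be split into the classes numbered
$(k-1)s_j+1,\dots,ks_j$ of the next level. These are its \emph{children}, and their degrees
add up to $d$. Level $0$ has the single class $G-M$.

\head{Patterns} A cycle is \emph{short} if its length is at most $\ell_0$. A subgraph is
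\emph{wild} if it is a cycle with length in $(\ell_0,\gamma]$, or if it is connected, has at
most $1004\ell_0$ edges, and has at least three more edges than vertices. We use two kinds of
patterns in $G-M$.
\begin{itemize}
\item A \emph{wild pattern} is a wild subgraph with its edges partitioned into one or two parts.
\item A \emph{short pattern} is a short cycle. If it is even, its parts are its two perfect
matchings. If it is odd, it has a single part.
\end{itemize}
A pattern is \emph{live} if each of its parts lies within one class. Our aim is to have no
live pattern at level $J$.

\subsection{Properties of the classes of level $j$}

For a short pattern $F$ and a non-empty proper subset $Z$ of its edges, put
\[ \nu(F,Z)=|F|-|Z|-(\text{the number of parts of $F$ disjoint from $Z$}). \]
This number is at least $1$, and it does not increase as $Z$ grows. Let $n_j(Z,\nu)$ count the
short patterns $F\supsetneq Z$ that are live at level $j$ and have $\nu(F,Z)=\nu$.

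Let $j^*$ be the first index with $D_{j^*}\le\Delta^{\eps/(3\ell_0)}$. Then $j^*$ is bounded in
terms of $\eps$, and $D_{j^*}\ge\Delta^{\eps/(4\ell_0)}$, so $j^*<J$. Hence we can fix
$\sigma=\sigma(\eps)>0$ with $\Delta^{(j^*+1)\sigma}\le D_{j^*}^{0.01}$. We shall maintain three
properties.

\head{Property A} In a class of degree $d$, every $S\subseteq V$ satisfies
$|S|\le\pi_j\Delta^{97}|\partial S|/d$.

\head{Property B} Give a wild pattern $F$ the weight $w_j(F)=(2D_*/(\pi_jD_j))^{|F|}$. The live
wild patterns containing any given edge have total weight at most $D_j^{-4}$.

\head{Property C} If $j\le j^*$, then
$n_j(Z,\nu)\le\Delta^{(j+1)\sigma}(1+D_j^{\nu}\Delta^{-\eps/3})$ for all $Z$ and $\nu$. If $j>j^*$,
then no short pattern is live.

\begin{lem}\label{base}
Level $0$ has Properties A, B and C.
\end{lem}
\begin{proof}
Property A is Fact~\ref{start}. A ball of radius $r$ has an orientation with out-degrees at most
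$\Delta^{1-\eps}$. So its adjacency matrix $A$ is the sum of a matrix and its transpose, each of
norm at most $\sqrt{\Delta^{1-\eps}\Delta}$, and $\|A\|\le\Delta^{1-\eps/3}$. For $2\le m\le r$, the
number of walks of length $m$ from $u$ to $v$ is therefore at most
\[ \langle A1_u,A^{m-2}A1_v\rangle\le\Delta^{m-1-\eps(m-2)/3}, \]
where the ball is centered at $u$. For a longer walk we choose all but the last $r$ steps freely.
It follows that the number of cycles of length $\ell$ through an edge is at most
\begin{equation}\label{cycles}
 \Delta^{\ell-2-\eps(\min\{\ell,r\}-3)/3}.
\end{equation}

Consider Property B. The cycles through a given edge, with all their partitions, have total
weight at most
\[ \sum_{\ell_0<\ell\le\gamma}(4D_*)^\ell\Delta^{-2-\eps(\min\{\ell,r\}-3)/3}. \]
The terms with $\ell\le r$ decrease geometrically and add up to $O(\Delta^{-5})$, by the choice of
$\ell_0$. The other terms add up to at most $\Delta^{-5}$, because $(4D_*)^\gamma=\Delta^{O(1)}$ and
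$r$ is large. The remaining wild patterns have bounded size. Those with $v$ vertices through a given
edge number $O(\Delta^{v-2})$, and each has weight $O(\Delta^{-v-3})$. So the total is
$O(\Delta^{-5})\le\Delta^{-4}$.

For Property C, let $Z$ cover $v$ vertices. A short pattern of length $\ell$ properly containing $Z$
can be chosen in $O(\Delta^{\ell-v})$ ways. If $Z$ meets every part, then $\nu=\ell-|Z|$ and
$v\ge|Z|+1$. If $Z$ misses a part and $|Z|\ge2$, then $\nu=\ell-|Z|-1$ and $v=2|Z|\ge|Z|+2$. Both cases
contribute $O(\Delta^{\nu-1})$. In the remaining case $|Z|=1$, $\ell\ge4$ and $\nu=\ell-2$, and
(\ref{cycles}) gives at most $\Delta^{\nu-\eps/3}$ patterns.
\end{proof}

The \emph{double cover} $\tilde H$ of a $d$-graph $H$ on $V$ is the $d$-graph on $V\times\{0,1\}$ in
which $(u,0)$ and $(v,1)$ are adjacent when $uv\in E(H)$. Every edge of $\hat H$, including those at
the root, has two lifts in the completion of $\tilde H$. Direct the lifts away from $V\times\{0\}$ and
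towards $V\times\{1\}$. We abbreviate $E_{\hat H}$ to $E$.

\begin{obs}\label{lift}
Let $\tilde S=(A\times\{0\})\cup(B\times\{1\})$. The edges directed out of $\tilde S$ correspond to the
arcs in $E(A,B)$, and the edges directed into $\tilde S$ correspond to the arcs in $E(B,A)$. In
particular $|\partial\tilde S|\ge|\partial(A\cup B)|$.
\end{obs}

\begin{lem}\label{return}
If level $j$ has Properties A and B, then every class $H$ of that level and its double cover satisfy
(\ref{hyp}).
\end{lem}
\begin{proof}
The first condition follows from Property A and Observation~\ref{lift}, since
$2\pi_j\Delta^{97}\le2^t$. The return probabilities at time $2t$ are the same in $H$ and $\tilde H$, so
it remains to bound them in $H$. Let $H$ have degree $d$.

By a \emph{loop} at $v$ we mean a cycle traversed once from $v$, or an edge at $v$ traversed there and
back. There are at most $d^{\ell-1}$ loops of length $\ell$ at $v$. A cycle of $H$ with length in
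$(\ell_0,\gamma]$ is a live wild pattern with one part, and $100/d\le2D_*/(\pi_jD_j)$. Thus the loops
$Q$ at $v$ of length at most $2t$ satisfy
\[ \sum_Q(100/d)^{|Q|}\le2\cdot100^{\ell_0}/d+dD_j^{-4}\le1. \]
Take a non-trivial closed walk from $v$, keep its first step, and erase cycles chronologically from the
rest. This writes the walk as a loop $Q$ at $v$ with a shorter closed walk inserted at each of its $|Q|$
vertices. Let $u_m$ be the maximum over $v$ of the sum of $(50/d)^{|W|}$ over the closed walks $W$ from
$v$ of length at most $m$. Then $u_0=1$, and for $m\le2t$ we get
$u_m\le1+\max_v\sum_Q(50u_{m-1}/d)^{|Q|}$. By induction $u_{2t}\le2$. Hence
$P^{2t}(v,v)\le2\cdot50^{-2t}\le5^{-4t}$.
\end{proof}

\subsection{Getting level $j+1$ from level $j$}

\begin{lem}\label{step}
If $j<J$ and level $j$ has Properties A, B and C, then its classes can be split so that level $j+1$ has
these properties.
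\end{lem}
\begin{proof}
Write
\[ D=D_j,\qquad s=s_j,\qquad \delta=D^{-0.06},\qquad \kappa=D^{-0.005},\qquad \eta=\delta/100. \]
For each class $H$, give every edge of $\hat H$ an independent uniform \emph{label} in $(0,1]$. If $H$ has
degree $d$, choose $0=p_0<p_1<\dots<p_s=1$ so that $(p_i-p_{i-1})d$ is the degree prescribed for the $i$th
child. Note that $p_i-p_{i-1}=(1+O(1/D_{j+1}))/s$, and that $\delta s$ is much smaller than $\kappa$.

The \emph{list} of an edge consists of the children $i$ for which its label lies in
$(p_{i-1}-\delta,p_i+\delta]$. A list has at most two members, and it contains a given child with
probability at most $(1+\kappa)/s$. We shall put each edge in a child from its list.

A live pattern \emph{threatens} if, for each of its parts, some child is in the lists of all edges of that
part. Only threatening patterns can be live at level $j+1$. A live pattern $F$ with $c$ parts threatens
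with probability at most
\begin{equation}\label{threat}
 s^c\big((1+\kappa)/s\big)^{|F|}.
\end{equation}
We impose three families of constraints on the labels. In each family every constraint will have total load
at most $1/2$.

\begin{clm}\label{cutclaim}
There are constraints, putting load at most $D^{-1}$ on each variable, that ensure the following in every
class. Let $A,B\subseteq V$ and let $q=p_i\pm\delta$ with $1\le i<s$. Then the number of arcs in $E(A,B)$
with label at most $q$ differs from $q|E(A,B)|$ by at most
$\frac{\delta}{10}\big(|E(A,B)|+|E(B,A)|\big)$.
\end{clm}
\begin{proof}
Take a bond of $\tilde H$, of size $b$, and divide it into two sets according to the direction in which its
edges cross. Divide each of these into two sets, neither containing both lifts of an edge. For each of the
four sets $E'$ and each $q$, we require the number of labels at most $q$ in $E'$ to be within
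$\tau=\delta b/20$ of $q|E'|$. By Fact~\ref{decomp} and Observation~\ref{lift}, this is enough.

Call a label \emph{chosen} if it is at most $q$, or alternatively if it exceeds $q$. We use both versions.
Let $\mu\le b$ be the expected number of chosen labels in $E'$, and let $k=\lceil\tau/2\rceil$. Form a
constraint with one term for each $k$-subset of $E'$. The term is $k!/(\mu+\tau/2)^k$ times the indicator that
all labels in the subset are chosen. If at least $\mu+\tau$ labels are chosen, the terms add up to at least
$1$. The total load is at most
\[ \Big(\frac{(1+\eta)\mu}{\mu+\tau/2}\Big)^k\le\Big(\frac{1+\delta/100}{1+\delta/40}\Big)^k
 \le e^{-\delta^2b/3200}. \]
By Lemmas~\ref{return} and~\ref{bonds}, the load on a variable is at most
\[ \sum_{b\ge d}8s\,d^{c_0b/d}e^{-\delta^2b/3200}\le D^{-1}, \]
because $\delta^2d$ is of order $D^{0.88}$.
\end{proof}

\begin{clm}
There are constraints, putting load at most $D^{-0.095}$ on each variable, that ensure Property B at level $j+1$.
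\end{clm}
\begin{proof}
For each edge form a constraint with one term for each live wild pattern $F$ containing it. The term is
$D_{j+1}^4w_{j+1}(F)$ times the indicator that $F$ threatens. We have
$w_{j+1}(F)=w_j(F)(s/(1+\kappa)^3)^{|F|}$ and $\eta\le\kappa$. So by (\ref{threat}) the load of the term is at most
\[ s^{-2}D^4w_j(F)(1+\kappa)^{-|F|}. \]
By Property B, each constraint has load at most $s^{-2}$. A pattern $F$ occurs in $|F|$ constraints, and
$|F|(1+\kappa)^{-|F|}\le1/\kappa$. So the load on a variable is at most $s^{-2}/\kappa\le D^{-0.095}$.
\end{proof}

\begin{clm}
There are constraints, putting load at most $D^{-0.08}$ on each variable, that ensure Property C at level $j+1$.
\end{clm}
\begin{proof}
Nothing is needed if $j>j^*$. If $j=j^*$, Property C shows that each edge lies in $O(D^{0.01})$ live short patterns.
By (\ref{threat}), each of them threatens with probability $O(s^{-2})$. We forbid these events, at load
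$O(D^{-0.09})$ on each variable. This suffices because $D$ is at least a fixed power of $\Delta$.

Now let $j<j^*$. Fix $Z$ and $\nu$, and put
\[ \theta=\Delta^{(j+2)\sigma}(1+D_{j+1}^\nu\Delta^{-\eps/3}),\qquad m=\lceil(\ell_0+1)/\sigma\rceil. \]
Form a constraint with one term for each $m$-tuple of patterns counted by $n_j(Z,\nu)$, repetitions allowed. The term
is $\theta^{-m}$ times the indicator that they all threaten. If the constraint is met, then $n_{j+1}(Z,\nu)<\theta$.

To bound its load, choose the patterns of a tuple in turn. Condition on the labels of the set $Z_0$ consisting of $Z$
and the edges of the patterns already chosen. There are $O(1)$ choices for the intersection $Z'$ of the next pattern
$F$ with $Z_0$, and $O(1)$ patterns contained in $Z_0$. Otherwise $\nu'=\nu(F,Z')$ lies between $1$ and $\nu$. A part
that meets $Z'$ has at most two possible children, and any other part has $s$. So $F$ threatens with conditional
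probability $O(s^{-\nu'})$. By Property C,
\[ n_j(Z',\nu')s^{-\nu'}\le\Delta^{(j+1)\sigma}(1+D_{j+1}^{\nu'}\Delta^{-\eps/3})\le\Delta^{-\sigma}\theta. \]
Hence the constraint has load $O(\Delta^{-\sigma m})$. If it uses the label of an edge, then that edge and $Z$ lie on a
common short cycle. So a label is used by $O(\Delta^{\ell_0})$ of these constraints, and the load on it is $O(1/\Delta)$.
\end{proof}

The three loads add up to less than $\eta/2$. By Lemma~\ref{lll} we can fix labels that meet all the constraints.

We now split a class $H$ of degree $d$. For $S\subseteq V$, the arcs of $E(S,S)$ are the edges of $\partial S$. So
Claim~\ref{cutclaim} with $A=B=S$ shows that
\begin{equation}\label{fair}
 \text{the number of labels at most $q$ in $\partial S$ is within $\tfrac{\delta}{5}|\partial S|$ of $q|\partial S|$}
\end{equation}
for each $q=p_i\pm\delta$. Fix $p=p_i$ with $1\le i<s$. Call an edge of $\hat H$ \emph{low} if its label is at most
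$p-\delta$. Let $R$ consist of the edges with labels in $(p-\delta,p+\delta]$. Let $f(v)$ be $pd$ minus the number of low
edges at $v$. This is an integer, and it is non-negative by (\ref{fair}).

We apply Lemma~\ref{factor} with $\lambda=\delta d$. By (\ref{fair}) and Lemma~\ref{bonds}, at least
$1.6\delta|\partial S|\ge\lambda$ edges of $R$ leave each non-empty $S\subseteq V$. Let $A,B\subseteq V$ be disjoint and put
$b=|E(A,B)|+|E(B,A)|$. Let $x$ be the number of arcs in $E(A,B)$ with label at most $p-\delta$, and $y$ the number in
$E(B,A)$ with label at most $p+\delta$. Applying (\ref{div}) to $\hat H$ and to the low edges, and then
Claim~\ref{cutclaim}, we get
\[ f(A)-f(B)+|E_R(B,A)|=\big(p|E(A,B)|-x\big)+\big(y-p|E(B,A)|\big)\ge0.8\delta b\ge b/\lambda. \]
So $R$ has a subgraph with degrees $f(v)$ on $V$. Adding the low edges gives a subgraph $K_i$ of $\hat H$ of degree
exactly $p_id$ at every vertex of $V$.

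Let $K_0$ have no edges and let $K_s=\hat H$. Since $p_i+\delta<p_{i+1}-\delta$, the subgraphs $K_i$ are nested. Take the
edges of $K_i$ not in $K_{i-1}$ as the completion of the $i$th child. It has the prescribed degree $d'=(p_i-p_{i-1})d$, and
every edge goes to a child in its list. Thus Properties B and C hold. The child contains all edges with labels in
$(p_{i-1}+\delta,p_i-\delta]$. By (\ref{fair}) it contains at least
\[ (d'/d-2.4\delta)|\partial S|\ge\frac{d'|\partial S|}{(1+\kappa)d} \]
edges of each set $\partial S$. This gives Property A.
\end{proof}

\subsection{Getting an acyclic coloring from level $J$}

By Lemmas~\ref{base} and~\ref{step}, level $J$ has Properties A, B and C. No short pattern is live, since $J>j^*$. No wild
pattern is live, since its weight would be at least $1$. Each class of degree $d$ has $|\partial S|\ge d$ for all
$S\ne\emptyset$, by Lemmas~\ref{return} and~\ref{bonds}. So Theorem~\ref{main} follows from the next lemma. We state it for
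general $N$ because we shall use it again.

\begin{lem}\label{color}
Let $\ell_0\ge3$, and let $N\ge\Delta$ be large in terms of $\ell_0$. Let $M$ be $94$-scattered, and let $G-M$ be partitioned
into classes whose degrees are at least $4$ and add up to $\Delta$. Suppose that no pattern is live, and that each class of
degree $d$ has $|\partial S|\ge d$ for all $S\ne\emptyset$. Then $G$ has an acyclic edge coloring with $\Delta+1$ colors in
which one color class is an induced matching.
\end{lem}
\begin{proof}
As no pattern is live, the union of two classes has no wild subgraph. Also, a cycle that lies in one class, or alternates
between two, has length greater than $\gamma$.

\begin{clm}\label{tame}
Let $U$ have no wild subgraph, and let $4000L\le\rho\le\gamma/2$. If $Q$ is a path of length at most $\rho$ in $U$, then the
short cycles of $U$ that meet $Q$ have at most $\rho/100$ edges in total. Any two vertices are joined in $U$ by at most
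$2^{\rho/100}$ paths of length at most $\rho$.
\end{clm}
\begin{proof}
Take a subpath of length at most $1000\ell_0$. Add to it the short cycles that meet it, one at a time, as long as one of them
has a new edge. Each addition raises the number of edges minus the number of vertices, so a fourth addition would create a wild
subgraph. The final graph thus has cycle rank at most $3$, and at most $7$ cycles. Covering $Q$ by such subpaths gives at most
$7\ell_0(1+\rho/(1000\ell_0))\le\rho/100$ edges.

Let $Q'$ be another path of length at most $\rho$ with the same ends. Then $Q\triangle Q'$ is a union of cycles of length at
most $\gamma$. These cycles are short, and each meets $Q$. The second assertion follows.
\end{proof}

\head{Blocks} By Petersen's theorem, a graph of maximum degree at most $2k$ splits into $k$ graphs of maximum degree at most $2$.
Together with Fact~\ref{match}, this splits a class of degree $d$ into $\lfloor d/4\rfloor$ graphs of maximum degree at most $4$
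and a remainder of maximum degree at most $c=d\bmod4$.

We color in two rounds. In each round some edge-disjoint graphs of maximum degree at most $4$, the \emph{blocks}, receive four
\emph{new} colors each. In the first round the blocks are the $\lfloor d/4\rfloor$ graphs from each class. In the second round,
for each class with $c>0$, we withdraw $4-c$ of its colors and add their edges to its remainder to form a block. The colors
retained from the first round are called \emph{old}. In the end exactly $\Delta$ colors are in use. During each round we move
some edges to $M$, and we ensure that
\begin{equation}\label{goal}
 \text{no bichromatic cycle of length at most $\Lambda$ uses a new color.}
\end{equation}

Fix a round. Let $\mathcal U$ be the family of unions of one or two graphs, each a block or an old color class. It has at most
$N^2$ members. Each has maximum degree at most $8$ and no wild subgraph. The round has three steps. Each step produces trails,
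called \emph{threads}, of at most $N^2$ \emph{types}.

\begin{enumerate}
\item At each vertex of each block, place the edges of the block in four slots, and pair the slots uniformly at random. The
pairings decompose the block into open and closed trails. These are the threads, and their type is the block.

\item The threads of Step 1 are cut into paths, called \emph{pieces}, as explained below. Each piece tosses a fair coin to select
one of its two alternating markings with $0$ and $1$. This splits each block into two \emph{halves} of maximum degree at most $2$.
The threads are the components of the halves, and their type is the half.

\item The threads of Step 2 are cut into paths, which are the pieces of this step. Each half owns two of the colors of its block.
Each piece tosses a fair coin to select one of its two proper colorings with these colors. A type is a pair of colors, at least
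one of them new, that are not owned by the same half. Its threads are the components of the subgraph with these two colors.
\end{enumerate}

The choices of a step are independent, and they are fixed before the next step begins. All threads of a given type, and all pieces
whose coins affect them, lie in a single member of $\mathcal U$. A path is \emph{realized} with a given type if it consists of
consecutive edges of a thread of that type.

\head{Links} Put $\rho_3=4000L$, $\rho_2=20\rho_3$ and $\rho_1=20\rho_2$, so that $4\rho_1<\gamma$. In Step $k$, two vertices are
\emph{related} if they are at distance at most $\rho_k/10$ in some member of $\mathcal U$, or if $k\ge2$ and they lie on a common
piece. A \emph{link} is a path with length in $(2\rho_k,\Lambda]$ whose ends are related.

Suppose that no link is realized in Step $k$. Then no cycle of length at most $\Lambda$ consists of consecutive edges of a thread.
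Indeed, such a cycle has length greater than $\gamma$, and deleting its last edge leaves a realized link. For $k=3$ this gives
(\ref{goal}), because the two colors of a half span only paths.

For $k\le2$ it shows that closed threads have more than $\Lambda$ edges, and that any $\Lambda$ consecutive edges of a thread form a
path. We use Lemma~\ref{cut} to move an edge of each such path to $M$. What remains of the threads are the pieces of Step $k+1$. Since
$\rho_k/10=2\rho_{k+1}$, they have the following property.

\begin{obs}\label{convex}
In Step $k\in\{2,3\}$ each piece is a path of length less than $\Lambda$. If two of its vertices are at distance at most $2\rho_k$ in a
member of $\mathcal U$, then they are at distance at most $2\rho_1$ along the piece.
\end{obs}

\begin{clm}\label{links}
The choices of each step can be made so that no link is realized.
\end{clm}
\begin{proof}
Consider Step $k$ and write $\rho=\rho_k$. Call a link \emph{minimal} if no proper subpath is a link. For each type, we forbid each
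minimal link from being realized with that type. Let $\Pr(Q)$ be the probability that a path $Q$ is realized with the type under
consideration. We ignore paths with $\Pr(Q)=0$.

Let $Q$ be a minimal link. Direct it in either way, and write $Q=Q'W$, where $W$ consists of the last $\rho$ edges. We show that
\begin{equation}\label{gain}
 \Pr(Q)\le2^{-0.48\rho}\Pr(Q').
\end{equation}
In Step 1 the ratio is exactly $3^{-\rho}$. In Steps 2 and 3, call an edge of $Q$ \emph{active} if it belongs to a piece. Realizing $Q$
prescribes the coin of each piece that contains an active edge, and at least $\rho/2$ edges of $W$ are active. Call an active edge
\emph{repeated} if its piece contains an earlier edge of $Q$. Each active edge of $W$ that is not repeated contributes a factor $1/2$ to
$\Pr(Q)/\Pr(Q')$.

Two consecutive edges of $Q$ never lie in the same piece. In Step 2 they must get the same mark, whereas the marks alternate along a piece.
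In Step 3 they do not lie in the same half.

Now let $f$ be a repeated edge, $f'$ an earlier edge in its piece, and $f^-$ the edge just before $f$. The subpath of $Q$ between $f'$ and
$f$ contains $f^-$. Its ends are related, so by minimality it has length at most $2\rho$. By Observation~\ref{convex} its ends are also joined
by a path of length at most $2\rho_1$ in the piece, and this path avoids $f^-$. The symmetric difference of the two paths contains a cycle
through $f^-$ of length at most $\gamma$. This cycle lies in the member of $\mathcal U$ that belongs to the type, so it is short. By
Claim~\ref{tame}, $W$ has at most $\rho/100+1$ repeated edges. This proves (\ref{gain}).

Fix a variable, that is, a pairing or a coin. If the event for $Q$ uses it, then $Q$ passes through the vertex of the pairing or a vertex of the
piece. So $Q$ contains one of at most $\Lambda$ vertices $x$. Since $|Q|>2\rho$, we can direct $Q$ so that $x$ lies on $Q'$. We count as follows.
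\begin{itemize}
\item There are at most $N^2$ types.
\item The threads of one type pass through $x$ at most twice. So at most $5\Lambda^2$ directed paths of length at most $\Lambda$ through $x$ are
realized in any outcome. Hence $\sum_{Q'}\Pr(Q')\le5\Lambda^2$.
\item The last vertex of $Q$ is related to the first vertex of $Q'$. So it can be chosen in at most
$N^28^{\rho/10+1}+N\Lambda\le N^{102}2^{0.3\rho}$ ways.
\item By Claim~\ref{tame} there are then at most $2^{\rho/100}$ choices for $W$.
\end{itemize}
By (\ref{gain}), the forbidden events that use the variable have total probability at most
\[ \Lambda\cdot N^2\cdot5\Lambda^2\cdot N^{102}\cdot2^{(0.3+0.01-0.48)\rho}=5N^{404}2^{-0.17\rho}\le N^{-200}. \]
Each event uses at most $\Lambda$ variables. With $\eta=1/\Lambda$, the load on a variable is at most $eN^{-200}\le\eta/2$, and Lemma~\ref{lll} applies.
\end{proof}

Thus (\ref{goal}) holds in both rounds. We now have a proper coloring of $G-M$ with $\Delta$ colors in which every bichromatic cycle has length greater
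than $\Lambda$. An edge lies in at most $N\Lambda$ bichromatic paths of length $\Lambda$. One more use of Lemma~\ref{cut} moves an edge of each such path
to $M$, and the coloring becomes acyclic.

We have used Lemma~\ref{cut} at most five times: twice in each round and once at the end. Starting from a $94$-scattered set, we can take
$a=46,22,10,4,1$ in turn. So the final set $M$ is an induced matching. Give its edges the color $\Delta+1$. A bichromatic cycle using this color would
contain an edge joining two edges of $M$, so there is none.
\end{proof}

This proves Theorem~\ref{main}.

\section{Proof of Theorem 2}

Let $r$ be the constant of Theorem~\ref{main} for $\eps=1/2$. Fix $N\ge r$ large enough for Lemma~\ref{color} with $\ell_0=3$, and put $g_0=N^{97}$. Let
$G$ have girth at least $g_0$.

If $\Delta\ge r$, every ball of radius $r$ induces a tree, and Theorem~\ref{main} applies.

Suppose that $4\le\Delta<r$. Let $M$ be a maximal $94$-scattered set, and take the $\Delta$-graph $G-M$ as the only class. Every pattern contains a cycle
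shorter than $g_0$, so there are no patterns. If a non-empty set $S$ spans a forest, then $|\partial S|\ge\Delta|S|-2(|S|-1)\ge\Delta$. Otherwise
$|S|\ge g_0$, and Fact~\ref{start} gives $|\partial S|\ge N\ge\Delta$. So Lemma~\ref{color} applies.

If $\Delta=3$, we use the theorem of Andersen, M\'a\v{c}ajov\'a and Maz\'ak \cite{AMM} that every connected graph of maximum degree at most $3$, other than
$K_4$ and $K_{3,3}$, has an acyclic edge coloring with four colors. The case $\Delta\le2$ is immediate. \hfill$\square$

\end{document}
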